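\documentclass[a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\DR}{\overline{\mathrm{DR}}}
\newcommand{\lnb}{\overline{\ln}\,}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Three-Loop Top-Yukawa Contributions to the Lightest Higgs-Boson Mass\\ in the CP-Violating MSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\mathcal{O}(\alpha_t^3)$ contribution to the pole mass of the lightest Higgs boson is derived in the $\DR$ scheme for the MSSM with complex parameters. It holds for arbitrary squark, higgsino and heavy-Higgs masses, without an expansion in the ratio of top and squark masses. Auxiliary fields reduce the three-loop potential to eight terms that are expressed through standard vacuum integrals. The infrared-sensitive part of the pole mass is obtained in closed form. The phase dependence is linear in $\cos\arg(X_t^*\mu)$ at two loops and quadratic at three loops. A new term proportional to $(\im A_t\mu)^2$, which no calculation with real parameters can fix, is evaluated analytically for degenerate heavy scalars.
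\end{abstract}

\maketitle

\section{Introduction}

The mass of the scalar observed by ATLAS and CMS~\cite{LHC} is now measured far more precisely than it can be predicted in the minimal supersymmetric Standard Model (MSSM)~\cite{review}. In this model a large part of the lightest Higgs-boson mass $M_h$ is generated by loops of top quarks and squarks. If the trilinear coupling $A_t$ and the higgsino mass $\mu$ are complex, the same loops mix the neutral fields $h$, $H$ and $A$~\cite{Pilaftsis}.

The two-loop terms of $\mathcal{O}(\alpha_t^2)$, $\alpha_t=h_t^2/(4\pi)$, were obtained for real parameters in Refs.~\cite{EZ,BDSZ}, and for complex parameters at zero momentum by Hollik and Pa{\ss}ehr~\cite{HP}. Bottom-Yukawa, full QCD and electroweak $\mathcal{O}(N^2)$ terms, with $N=3$ colours, have since been added~\cite{twoloop}. The momentum dependence of the Yukawa terms is also known~\cite{MartinSE,DP}. At three loops the $\mathcal{O}(\alpha_t\alpha_s^2)$ terms have been computed~\cite{H3m}, while Yukawa terms are included through their large logarithms~\cite{logs}. The closest result to the present one is Martin's three-loop effective potential of a generic softly broken supersymmetric theory~\cite{MartinV3}. It contains the MSSM potential implicitly, but a potential alone does not give the pole mass: at this order it is infrared singular in the Goldstone mass~\cite{Goldstone}, and momentum-dependent terms are equally large. To our knowledge the complete $\mathcal{O}(\alpha_t^3)$ term of $M_h$ has not been published, for real or for complex parameters.

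This term is derived here for general masses and phases. The potential is computed directly in a compact form, Eqs.~\eqref{V}--\eqref{W3}, and the pole mass is given in Eq.~\eqref{rho}. Its phase dependence follows in Eqs.~\eqref{cos} and~\eqref{J2}. The calculation uses established tools: auxiliary fields~\cite{aux}, the separation of hard and soft Goldstone modes~\cite{Goldstone,regions}, and the integral basis of Martin and Robertson~\cite{MR}. All gauge couplings, and all Yukawa couplings except $h_t$, are set to zero in the new terms.

\section{Higgs masses in the complex MSSM}

\subsection{Fields and propagators}

Both Higgs doublets $H_1,H_2$ are written with the quantum numbers of $H_2$, the component $\alpha=1$ being neutral. With $S_L=c_\beta H_1+s_\beta H_2$ and $S_H=c_\beta H_2-s_\beta H_1$, the tree-level potential reads
\begin{equation}
V_0=m_A^2|S_H|^2+\delta_{LL}|S_L|^2+\big(\delta_{HL}S_H^\dagger S_L+\text{h.c.}\big).
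\end{equation}
The parameters $\delta$ are fixed by placing the minimum of the full potential at $S_L=(\phi/\sqrt2,0)$, $S_H=0$. Hence $\delta=\kappa\delta^{(1)}+\dots$ with $\kappa=1/(16\pi^2)$, and $\delta_{HH}\equiv0$. The field $h$ is the fluctuation of $\phi$, and $S_{H1}=(H+iA)/\sqrt2$. All parameters are $\DR$ quantities at the scale $Q$, and $\lnb x=\ln(x/Q^2)$. The loop expansion is taken at fixed non-zero top, squark, higgsino and heavy-Higgs masses, so that $M_h^2=\mathcal{O}(\kappa)$.

The $F$ terms that generate quartic couplings are kept as fields: a colourless doublet $\sigma$ and coloured fields $f_\alpha,g$. Let $Q_\alpha=(\tilde t_L,\tilde b_L)$, $R=\tilde t_R$ and $\tilde q=(Q_1,Q_2,R,f_1,f_2,g)^T$. Let $q_\alpha,t^c,\psi_\alpha$ be the Weyl spinors of the quarks and up-type higgsinos. The Euclidean Lagrangian contains
\begin{align}
\mathcal{L}&\supset-|\sigma|^2+\tilde q^\dagger\Big[K_0+h_t\big(\mathcal{X}_\alpha E^\alpha+H_{2\alpha}T^\alpha+\text{h.c.}\big)\Big]\tilde q
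+h_t\big(H_{2\alpha}\,t^cq_\alpha+R^*q_\alpha\psi_\alpha+Q_\alpha t^c\psi_\alpha+\text{h.c.}\big),\label{L}\\
\mathcal{X}&=A_tH_2-\mu^*H_1+\sigma,\qquad E^\alpha=e_{RQ_\alpha},\qquad T^\alpha=e_{gQ_\alpha}+e_{Rf_\alpha}.\nonumber
\end{align}
Here the $e_{ij}$ are matrix units and $K_0=\operatorname{diag}(k^2+m_Q^2,k^2+m_Q^2,k^2+m_U^2,-1,-1,-1)$. Eliminating $\sigma,f,g$ restores the MSSM potential. All vertices are now cubic.

The colourless bosons $S_L,S_H,\sigma$ carry the labels $a=L,H,\sigma$, or $i=(a,\alpha)$ with the doublet index. With $P_x(k)=1/(k^2+x)$, their propagators and vertex matrices are
\begin{equation}
\Delta_a=(P_r,\,P_{m_A^2},\,-1),\qquad C_i=z_aE^\alpha+w_aT^\alpha,\qquad
w_a=(s_\beta,c_\beta,0),\qquad z_a=(s_\beta X,\,c_\beta Y,\,1).
\end{equation}
We use $X\equiv X_t^*=A_t-\mu^*\cot\beta$, $Y=A_t+\mu^*\tan\beta$ and $\bar\Delta=\sum_aw_a^2\Delta_a$. The mass $r\to0$ is an infrared regulator.

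Any constant background can be rotated to $h_tH_2=(m,0)$. Put $t=m^2$, $(t_1,t_2)=(t,0)$, $n=|\mu|^2$ and $\xi_\alpha=h_t\mathcal{X}_\alpha$. The propagator of $\tilde q$ is then
\begin{equation}\label{D}
D(k)=\sum_{\lambda=1}^3\frac{v_\lambda v_\lambda^\dagger}{k^2+x_\lambda}-\operatorname{diag}(0,0,0,1,1,1),\qquad
\begin{pmatrix}m_Q^2+t&0&\xi_1^*\\0&m_Q^2&\xi_2^*\\ \xi_1&\xi_2&m_U^2+t\end{pmatrix}y=x_\lambda\, y,
\end{equation}
where $v_\lambda=(y_1,y_2,y_3,my_3,0,my_1)^T$ for the normalized eigenvector $y$. Indices $\alpha,\gamma$ on $D$ refer to $Q_\alpha,Q_\gamma$.

\subsection{The three-loop potential}

Let $W=\sum_k\kappa^kW_k$ be the sum of vacuum graphs that are one-particle irreducible in all fields, including $\sigma$. The MSSM potential is the stationary value of $V_0-|\sigma|^2+W$ with respect to $\sigma$. Let primes denote derivatives with respect to the four real components of $\mathcal{X}$, at fixed $H_2$ and $C_i$. Solving $\sigma=W'/2$ iteratively gives $V=V_0+\sum_k\kappa^kV^{(k)}$ with
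\begin{equation}\label{V}
V^{(1)}=W_1,\qquad V^{(2)}=W_2+\tfrac14W_1'\!\cdot\! W_1',\qquad
V^{(3)}=W_3+\tfrac12W_1'\!\cdot\! W_2'+\tfrac18W_1'\!\cdot\! W_1''\!\cdot\! W_1',
\end{equation}
evaluated at $\sigma=0$. The one-loop term is $W_1=N[\sum_\lambda F(x_\lambda)-2F(t)]$ with $F(x)=\frac12x^2(\lnb x-\frac32)$. It fixes $\delta^{(1)}_{aL}=-(\sqrt2/\phi)\,\partial W_1/\partial S_{a1}^*$ at the minimum. This constant is not varied when $V$ is differentiated.

The graphs follow by expanding $N\operatorname{Tr}\ln(1+D\mathcal{C})$ for the coloured bosons and $-\frac12\operatorname{Tr}\ln(1+\mathcal{S}\mathcal{Y})$ for the fermions. Here $\mathcal{C}$ and $\mathcal{Y}$ are the vertices of Eq.~\eqref{L}, and $\mathcal{S}$ is the Majorana propagator. A fermion line has the numerator $-ik\!\!\!/$ between vertices of opposite chirality and $m$ between vertices of equal chirality. The $\psi\psi$ propagator vanishes, because $\mu$ connects $\psi$ only to the non-interacting down-type higgsino.

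With $l=k-p$ and $\int_k=16\pi^2\int d^dk/(2\pi)^d$, the one-loop self-energies are, in units of $\kappa h_t^2$,
\begin{subequations}\label{SE}
\begin{align}
\Pi_{ij}&=-N\!\int_k\Big\{\tr\big[C_i^\dagger D(k)C_jD(l)\big]+2w_aw_b\delta_{\alpha\gamma}\,k\!\cdot\! l\,P_t(k)P_{t_\alpha}(l)\Big\}+\frac{\delta^{(1)}_{ab}\delta_{\alpha\gamma}}{h_t^2},\\
\Lambda_{ij}&=-N\!\int_k\Big\{\tr\big[C_iD(k)C_jD(l)\big]-2w_aw_b\delta_{\alpha1}\delta_{\gamma1}\,t\,P_t(k)P_t(l)\Big\},\\
K_{\alpha\gamma}&=N\!\int_kp\!\cdot\! k\,\big[\delta_{\alpha\gamma}P_{t_\alpha}(k)D_{RR}(l)+P_t(k)D_{\alpha\gamma}(l)\big],\\
\mathcal{M}_{\alpha\gamma}&=Nm\!\int_kP_t(k)\big[\delta_{\alpha1}D_{\gamma R}(l)+\delta_{\gamma1}D_{\alpha R}(l)\big],\\
\Omega&=-\!\int_k\Big\{\sum_i\Delta_a(l)\big[C_iD(k)C_i^\dagger+C_i^\dagger D(k)C_i\big]
+2\,k\!\cdot\! l\,P_n(k)\sum_\alpha\big[P_t(l)\,e_{Q_\alpha Q_\alpha}+P_{t_\alpha}(l)\,e_{RR}\big]\Big\},\\
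a_q&=\int_kp\!\cdot\! k\,\big[P_t(k)\bar\Delta(l)+P_n(k)D_{RR}(l)\big],\\
a_t&=\sum_\alpha\int_kp\!\cdot\! k\,\big[P_{t_\alpha}(k)\bar\Delta(l)+P_n(k)D_{\alpha\alpha}(l)\big],
\end{align}
\end{subequations}
where $j=(b,\gamma)$. The colourless bosons acquire the quadratic action $S^\dagger\Pi S+\frac12(S\Lambda S+\text{h.c.})$, and $\Omega$ is added to $D^{-1}$. The ratios $K/p^2$, $a_q/p^2$ and $a_t/p^2$ correct the kinetic terms of $\psi$, $q$ and $t^c$, while $\mathcal{M}$ is an induced $\psi\psi$ mass. No quark mass term is induced at this order, since it would need an $SS$ or $\psi\psi$ propagator.

Let $\R$ denote minimal subtraction of a graph together with all its subdivergences. Closing the colourless line gives
\begin{equation}\label{W2}
W_2=h_t^2\,\R\!\int_p\Big[\sum_i\Delta_a\Pi_{ii}-2P_n\tr K\Big].
\end{equation}
The $\delta^{(1)}$ term in it is field independent.

A cubic theory has only two irreducible three-loop vacuum topologies. The first is a ring with two self-energy insertions. Each such graph has a unique two-line cut, so these graphs are counted exactly once by the second-order terms of the one-loop determinants with dressed inverse propagators. For the colourless bosons, higgsinos, coloured bosons and quarks, in this order, one finds
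\begin{align}\label{ring}
W_3^{\rm ring}=h_t^4\,\R\!\int_p\Big\{&-\tfrac12\sum_{ij}\Delta_a\Delta_b\big(|\Pi_{ij}|^2+|\Lambda_{ij}|^2\big)
+P_n^2\tr\big(K^2-p^2\mathcal{M}^\dagger\mathcal{M}\big)\nonumber\\
&-\tfrac N2\tr(D\Omega)^2
+N\Big[(P_t^2+P_r^2)\,a_q^2+P_t^2a_t^2-\frac{2t}{p^2}P_t^2a_qa_t\Big]\Big\}.
\end{align}
For instance, the last term comes from $-2N\ln[(p^2+a_q)(p^2+a_t)/p^2+t]-2N\ln(p^2+a_q)$.

The second topology is the tetrahedron: one colour loop with lines $1,\dots,4$ and two crossed colourless chords. The chord momenta are $k_5=k_1-k_4=k_2-k_3$ and $k_6=k_1-k_2=k_4-k_3$. With $s_j=k_j^2$,
\begin{equation}
2k_2\!\cdot\! k_4=s_1+s_3-s_5-s_6,\qquad 2k_2\!\cdot\! k_5=s_2+s_5-s_3,\qquad
\tr_2\big[k\!\!\!/_1k\!\!\!/_2k\!\!\!/_3k\!\!\!/_4\big]=s_1s_3+s_2s_4-s_5s_6 .
\end{equation}
The $\epsilon$-tensor drops out because only three momenta are independent. The colour loop can contain no quark, four quarks, two adjacent quarks or two opposite quarks. Hence $W_3^{\rm tet}=Nh_t^4\,\R\int(\mathcal{T}_1+\mathcal{T}_2+\mathcal{T}_3+\mathcal{T}_4)$, where, with superscripts labelling the lines,
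\begin{subequations}\label{tet}
\begin{align}
\mathcal{T}_1&=-\sum_{ij}\Delta_a^{(5)}\Delta_b^{(6)}\tr\big[C_iD^{(1)}C_jD^{(2)}C_i^\dagger D^{(3)}C_j^\dagger D^{(4)}\big],\\
\mathcal{T}_2&=-t\,(s_1+s_3-s_5-s_6)\,P_t^{(1)}P_t^{(2)}P_t^{(3)}P_t^{(4)}\bar\Delta^{(5)}\bar\Delta^{(6)},\\
\mathcal{T}_3&=-2m\,(s_2+s_5-s_3)\,P_t^{(1)}P_t^{(2)}P_n^{(5)}\sum_aw_a\Delta_a^{(6)}
\re\Big\{\big[D^{(3)}C_{a1}^\dagger D^{(4)}\big]_{RR}+\sum_\alpha\big[D^{(4)}C_{a1}^\dagger D^{(3)}\big]_{\alpha\alpha}\Big\},\\
\mathcal{T}_4&=P_t^{(4)}P_n^{(5)}P_n^{(6)}\Big\{(s_2s_4+s_5s_6-s_1s_3)\sum_\alpha P_{t_\alpha}^{(2)}D^{(1)}_{\alpha R}D^{(3)}_{R\alpha}
-t\,(s_2+s_4-s_1-s_3)\,P_t^{(2)}D^{(1)}_{RR}D^{(3)}_{11}\Big\}.
\end{align}
\end{subequations}
The weights and chirality structures arise as follows.
\begin{itemize}
\item In $\mathcal{T}_1$ and $\mathcal{T}_2$, the factor $\frac14$ from the logarithm cancels against the four equivalent orientations of the chords. In $\mathcal{T}_2$, lines 1 and 3 join vertices of equal chirality, which forces both chords to be neutral.
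\item In $\mathcal{T}_3$, the fermion triangle $-\frac16\operatorname{Tr}(\mathcal{SY})^3$ has three cyclic positions and two directions. Exactly one quark line carries a mass factor, and the two choices are complex conjugates.
\item In $\mathcal{T}_4$, the box $\frac18\operatorname{Tr}(\mathcal{SY})^4$ has two positions of the higgsinos, two chiralities and two equal scalar contractions. Either both quark lines carry a mass factor or neither does.
\end{itemize}

For $r\to0$ only the ring with two $S_L$ lines is singular, through $\R\int_pP_r^2=-\lnb r$. The quark term is regular because $a_q=\mathcal{O}(p^2)$. The hard part of the potential, to be used in Eq.~\eqref{V}, is therefore
\begin{equation}\label{W3}
W_3=\lim_{r\to0}\Big[W_3^{\rm ring}+W_3^{\rm tet}-\tfrac12h_t^4\,\lnb r\sum_{\alpha\gamma}\big(|\Pi_{L\alpha,L\gamma}|^2+|\Lambda_{L\alpha,L\gamma}|^2\big)_{p=0}\Big],
\end{equation}
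with renormalized self-energies in the last term. The background was arbitrary. Second derivatives of $V^{(3)}$ thus give the hard three-loop self-energies at zero momentum of all neutral and charged Higgs bosons, including the $CP$-violating entries.

\subsection{Reduction to basis integrals}

The subtraction $\R$ yields the $\DR$ scheme. Indeed, no vector fields occur, and eliminating the auxiliary fields preserves the form ``renormalized value plus pure poles'' of the bare parameters. Moreover, $\R$ is linear, respects momentum conservation, and commutes with the cancellation of a propagator against its inverse~\cite{Collins}. The integrands can therefore be simplified algebraically.

In Eq.~\eqref{tet}, each line together with its power of $s_j$ is a constant plus simple poles in $s_j$. The six-pole term is $H(x_1,x_2,x_5,x_6,x_3,x_4)$, where $x_j$ now denotes the squared mass of line $j$. Here $A,I,E,G,H$ are the minimally subtracted vacuum integrals defined in Eqs.~(2.8), (2.14), (2.35), (2.42) and (2.46) of Ref.~\cite{MR}. A constant contracts the corresponding line:
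\begin{itemize}
\item One contracted line gives $G$; for line 6 it is $G(x_5,x_1,x_4,x_2,x_3)$.
\item Two contracted lines give $E$ if they are opposite and $A\,I$ if they are adjacent.
\item Three contracted lines give a product of three functions $A$. A contracted closed loop is scaleless and gives zero.
\end{itemize}

For the rings let $\mathbf{A}_x=\int_kP_x$ and $\mathbf{B}_{xy}=\int_kP_x(k)P_y(l)$. The numerators are removed by
\begin{equation}
\int_k(-2k\!\cdot\! l)P_x(k)P_y(l)=(p^2+x+y)\mathbf{B}_{xy}-\mathbf{A}_x-\mathbf{A}_y,\qquad
\int_k2p\!\cdot\! k\,P_x(k)P_y(l)=(p^2-x+y)\mathbf{B}_{xy}-\mathbf{A}_x+\mathbf{A}_y .
\end{equation}
The coefficients in Eq.~\eqref{ring} are then rational in $p^2$ and bounded at infinity. After partial fractioning one needs only
\begin{equation}
\R\!\int_pP_w\mathbf{B}_{uz}\mathbf{B}_{vy}=G(w,u,z,v,y),\quad
\R\!\int_p\mathbf{B}_{uz}\mathbf{B}_{vy}=E(u,z,v,y),\quad
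\R\!\int_pP_w\mathbf{B}_{uz}\mathbf{A}_v=I(w,u,z)A(v),
\end{equation}
their $w$-derivatives, and products of three functions $A$. Mass derivatives close on the basis of Ref.~\cite{MR}, which the public library \texttt{3VIL} evaluates for arbitrary masses.

\subsection{The pole mass}

The mass $M_h^2$ is the real part of the smallest solution of
\begin{equation}\label{det}
\det\big[p^2\mathbf{1}-\mathbf{M}^{(0)}+\hat{\mathbf\Sigma}(p^2)\big]=0 .
\end{equation}
Mixing with the neutral Goldstone boson vanishes at $p^2=0$. Its one-loop mixing with $h$ vanishes for all $p^2$, because for $S_H=0$ the only phase, that of $X$, can be rotated away. The $hHA$ block therefore suffices at three loops.

Since $p^2$ and $\delta$ are $\mathcal{O}(\kappa)$, each loop momentum is either hard or soft, $k^2=\mathcal{O}(\kappa)$~\cite{regions}. The purely hard region is a Taylor series in $p^2$ and $\delta$. After the tadpole conditions are used, its zero-momentum part is described by
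\begin{equation}
\omega_k=\Big(\partial_\phi^2-\frac1\phi\partial_\phi\Big)V^{(k)},\qquad
(\vec\nu_k)_j=\Big(\partial_\phi-\frac1\phi\Big)\partial_jV^{(k)},\qquad
(\mathbf{M}_1)_{jj'}=\partial_j\partial_{j'}V^{(1)},\qquad j,j'\in\{H,A\}.
\end{equation}
Its momentum dependence is needed only in the form
\begin{equation}
\hat\Sigma_{hh}(p^2)-\hat\Sigma_{hh}(0)=\kappa\big(Z_1p^2+\tilde Z_1p^4\big)+\kappa^2Z_2p^2,\qquad
\hat\Sigma_{hj}(p^2)-\hat\Sigma_{hj}(0)=\kappa\,\eta_jp^2 .
\end{equation}
The one-loop coefficients follow from $\Pi$ and $\Lambda$, continued to Minkowski momentum. The only external input is $Z_2$, the slope at $p^2=0$ of the two-loop self-energy with gauge couplings and $\delta$ set to zero. That self-energy is given for arbitrary momentum, masses and phases, in the present scheme and tadpole convention, in Sec.~IV\,B of Ref.~\cite{MartinSE}, where it is denoted $\Pi^{(2)}=-\hat\Sigma^{(2)}$. The slope is finite, since every cut of the two-loop $hh$ self-energy contains a massive coloured line.

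Soft lines can only be $S_L$ or the massless $b$ quark. The doublet $S_L$ has no tree-level self-coupling, so each of its vertices is a hard loop of $\mathcal{O}(\kappa)$. One soft loop with $j$ vertices then scales as $\kappa\cdot\kappa^j\cdot\kappa^{2-j}=\kappa^3$ for every $j$. Derivative vertices and further soft loops cost additional powers of $\kappa$. The $b$ quark couples to the light fields only through derivatives, and its soft loops are scaleless or of higher order.

The soft part is thus the one-loop self-energy of a scalar theory with potential $\kappa U$, where $U(\phi)=\frac12\delta^{(1)}_{LL}\phi^2+W_1|_{S_H=0}$. The term subtracted in Eq.~\eqref{W3} is exactly the corresponding $r$-regulated one-loop term of that theory, so nothing is counted twice. At the minimum the Goldstone bosons are massless. The field $h$ has the squared mass $\kappa U''=\kappa\omega_1$, assumed positive. The $hhh$ and $hGG$ couplings are $\kappa U'''$ and $\kappa\omega_1/\phi$.

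With $L=\lnb(\kappa\omega_1)$, the on-shell $hh$ and $GG$ bubbles have the real parts $2-\pi/\sqrt3-L$ and $2-L$. Adding the seagull graph and the soft tadpole gives $\kappa^3\rho_{\rm soft}$ with
\begin{equation}\label{soft}
\rho_{\rm soft}=\frac{\omega_1}2\Big(U''''-\frac{U'''}{\phi}\Big)(L-1)-\frac12(U''')^2\Big(2-\frac\pi{\sqrt3}-L\Big)-\frac{3\omega_1^2}{2\phi^2}(2-L).
\end{equation}

Eliminating $H$ and $A$ turns Eq.~\eqref{det} into
\begin{equation}
p^2=\sum_k\kappa^k\omega_k+\kappa^3\rho_{\rm soft}-\kappa Z_1p^2-\kappa\tilde Z_1p^4-\kappa^2Z_2p^2
-\vec\nu\cdot\big(m_A^2+\kappa\mathbf{M}_1-p^2\big)^{-1}\cdot\vec\nu ,
\end{equation}
with $\vec\nu=\kappa\vec\nu_1+\kappa^2\vec\nu_2-\kappa\vec\eta\,p^2$. The iterative solution is $M_h^2=\kappa\rho_1+\kappa^2\rho_2+\kappa^3\rho_3$ with $\rho_1=\omega_1$, $\rho_2=\omega_2-Z_1\omega_1-\vec\nu_1^{\,2}/m_A^2$, and the complete $\mathcal{O}(\alpha_t^3)$ term
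\begin{equation}\label{rho}
\boxed{\;\rho_3=\omega_3+\rho_{\rm soft}-Z_1\rho_2-Z_2\omega_1-\tilde Z_1\omega_1^2
-\frac{2\,\vec\nu_1\cdot(\vec\nu_2-\omega_1\vec\eta\,)}{m_A^2}
+\frac{\vec\nu_1\cdot(\mathbf{M}_1-\omega_1)\cdot\vec\nu_1}{m_A^4}\;}
\end{equation}

\section{Analytical Results}

\subsection{Supersymmetric limit}

For $m_Q=m_U=m_A=A_t=\mu=\delta=\xi=0$ the potential has to vanish. With $B_\alpha=\mathbf{B}_{tt_\alpha}$, Eq.~\eqref{SE} gives
\begin{equation}
\Pi_{\sigma\alpha,\sigma\alpha}=-NB_\alpha,\qquad \Pi_{a\alpha,b\alpha}=Nw_aw_b\,p^2B_\alpha\ \ (a,b\neq\sigma),\qquad K_{\alpha\alpha}=Np^2B_\alpha .
\end{equation}
All other entries of $\Pi,\Lambda,K,\mathcal{M}$ are zero, so the first line of Eq.~\eqref{ring} cancels. The second line cancels because $\Omega=\operatorname{diag}(a_q,a_q,a_t,-a_q/p^2,-a_q/p^2,-a_t/p^2)$.

With $\mathcal{D}=s_5s_6\prod_{j=1}^4(s_j+t)$, the four tetrahedra become $t/\mathcal{D}$ times
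\begin{equation}
s_2+s_4+s_5+s_6,\qquad -s_1-s_3+s_5+s_6,\qquad -4(s_2+s_5-s_3),\qquad s_1+s_3-s_2-s_4 .
\end{equation}
Their sum integrates to zero, since lines $1$--$4$ are equivalent and so are lines $5,6$.

At second order in $\xi$, supersymmetry requires the tetrahedra to derive from a K\"ahler potential. Using the same symmetries, they combine to
\begin{equation}
W_3^{\rm tet}=-Nh_t^4\big(|\xi_1|^2\,\partial_t\,t\,\partial_t+|\xi_2|^2\,\partial_t\big)\big[t\,H(t,t,0,0,t,t)\big],
\end{equation}
which has the required form. For example, at $t=0$ only two terms remain: $\mathcal{T}_1=-|\xi|^2(s_2s_4+s_5s_6)/(s_1s_3\mathcal{D})$ and $\mathcal{T}_4=|\xi|^2(s_2s_4+s_5s_6-s_1s_3)/(s_1s_3\mathcal{D})$. Because $\partial H/\partial\ln Q^2=6\zeta_3$, this reproduces the known term $6\zeta_3N\kappa^3h_t^6$ in the three-loop anomalous dimension of the Higgs superfield~\cite{gamma}.

\subsection{Dependence on the phases}

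The parameter $Y$ enters only through $z_H$. Each heavy-doublet line or external leg supplies at most one $z_H$ where it is absorbed and one $z_H^*$ where it is emitted. The potential $V^{(k)}$ has $k-1$ colourless lines, and $\delta^{(1)}_{HL}$ counts like $\Pi_{HL}$. Going through Eq.~\eqref{rho} term by term shows that $\rho_k$, for $k\le3$, has degree at most $k-1$ in $Y$ and in $Y^*$ separately.

A common phase of $X$ and $Y$ can be absorbed into the fields of Eq.~\eqref{L}, and $M_h$ is unchanged if all parameters are complex conjugated. Therefore
\begin{equation}\label{poly}
\rho_3=\gamma_0+\gamma_1\re(XY^*)+\gamma_2|Y|^2+\gamma_3\re\big[(XY^*)^2\big]+\gamma_4|Y|^2\re(XY^*)+\gamma_5|Y|^4 .
\end{equation}
The real coefficients $\gamma_j$ depend on $|X|$, $|\mu|$, $\beta$ and the masses. Only the first three structures occur in $\rho_2$.

Since $Y=X+\mu^*/(s_\beta c_\beta)$, both $\re(XY^*)$ and $|Y|^2$ are linear in $\cos\varphi$, where $\varphi=\arg(X\mu)$. At fixed $|X|$ and $|\mu|$ one obtains
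\begin{equation}\label{cos}
M_h^2=\lambda_0+\lambda_1\cos\varphi+\lambda_2\cos2\varphi+\mathcal{O}(\kappa^4),\qquad \lambda_2=\mathcal{O}(\kappa^3).
\end{equation}
In this scheme, linear interpolation in $\cos\varphi$ between the two real points is exact for the top-Yukawa terms through two loops. At three loops a third phase is needed, and it suffices.

Even an analytical result for real parameters fixes only the combination $\gamma_2+\gamma_3X^2$. What it misses is
\begin{equation}\label{miss}
\gamma_3\Big\{\re\big[(XY^*)^2\big]-|XY|^2\Big\}=-2\gamma_3\,\frac{(\im A_t\mu)^2}{s_\beta^2c_\beta^2}.
\end{equation}

\subsection{The term $(\im A_t\mu)^2$ for heavy scalars}

The coefficient $\gamma_3$ is now evaluated for $m_Q=m_U=M$, at leading power in $t/M^2$ and $t/m_A^2$. Units with $M=1$ are used. The terms with $\vec\nu_1$ in Eq.~\eqref{rho} are power suppressed, and the other terms except $\omega_3$ are at most linear in $Y^*$. One thus needs the part of $W_3$ proportional to $z_H^{*2}$ and free of $z_H$.

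In this part both colourless lines are heavy. Each has the vertex $z_H^*E^{\alpha\dagger}$ at one end and $c_\beta T^\alpha$ at the other. The constant part of $D$ cannot contribute, so $T^\alpha$ acts as $m(e_{Q_1Q_\alpha}+\delta_{\alpha1}e_{RR})$. Put $P=P_1$, $\xi=\xi_1=mX$ and
\begin{equation}
b_{ij}=\int_kP^i(k)P^j(l),\qquad c_j=\int_kP^j(k)\Delta_H(l),\qquad b_0=\int_kP_0(k)P_0(l),
\end{equation}
minimally subtracted where divergent. With $D_{R1}=-\xi P^2+\dots$, the relevant terms of Eq.~\eqref{SE} are
\begin{gather}
\Pi_{H1,H1}=2\,\Pi_{H2,H2}=2Nz_H^*c_\beta m\xi\,b_{21},\qquad
\Lambda^*_{H1,H1}=-Nz_H^{*2}\xi^2b_{22},\qquad
\Lambda_{H1,H1}=-2Nc_\beta^2t\,(b_{11}-b_0),\nonumber\\
\Omega=-z_H^*c_\beta m\big[3c_1e_{Q_1R}-\xi c_2(e_{Q_1Q_1}+e_{Q_2Q_2}+e_{RR})\big].
\end{gather}
Of the tetrahedra only $\mathcal{T}_1$ contributes. Its trace is $z_H^{*2}c_\beta^2t\xi^2\,P^{(3)}(P^{(1)}+P^{(2)}+P^{(4)})\prod_{j=1}^4P^{(j)}$. Altogether $W_3\supset-h_t^4z_H^{*2}c_\beta^2t\xi^2\,\mathcal{F}+\text{c.c.}$, with
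\begin{equation}\label{F}
\mathcal{F}=N^2\!\int_p\Delta_H^2\Big[\tfrac52b_{21}^2+b_{22}(b_{11}-b_0)\Big]
+N\!\int_p\Big[\tfrac32P^2c_2^2+6P^3c_1c_2+\tfrac92P^4c_1^2\Big]+N(d_o+2d_a).
\end{equation}
Here $d_o$ and $d_a$ are scalar tetrahedra in which two opposite or two adjacent lines of the colour loop are squared. Since $(\partial_\phi^2-\phi^{-1}\partial_\phi)t^2=4h_t^2s_\beta^2t$, it follows that $\gamma_3=-8h_t^6s_\beta^2c_\beta^4t\,\mathcal{F}$.

For $m_A=M$ one has $\Delta_H=P$ and $c_j=b_{j1}$. Substitute $p^2=s=2\cosh\theta-2$ in $\int_p=\int_0^\infty s\,ds$, and let $\ell=\ln(Q^2/M^2)$. Then
\begin{equation}
b_{11}=2+\ell-\theta\coth\frac\theta2,\qquad b_{21}=\frac\theta{2\sinh\theta},\qquad b_{22}=-2\frac{db_{21}}{ds},\qquad b_0=2+\ell-\ln s .
\end{equation}
With $u=\frac2{\sqrt3}\mathrm{Cl}_2(\pi/3)\approx1.17195$, partial fractions and integration by parts reduce all ring integrals to
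\begin{gather}
\int_0^\infty\!\theta P^j\,d\theta=u,\ \frac u3,\ \frac u3-\frac16,\ \frac{7u-4}{27}\quad(j=1,\dots,4),\qquad
\int_0^\infty\!\theta P\ln s\,d\theta=\frac{2\pi^3}{27\sqrt3},\nonumber\\
\int_0^\infty\!\theta^2\Big(\frac{\sinh\theta}{\cosh\theta-\cos\chi}-1\Big)d\theta=4\sum_{j\ge1}\frac{\cos j\chi}{j^3}=4\zeta_3,\ \frac43\zeta_3,\ -3\zeta_3\quad\Big(\chi=0,\frac\pi3,\pi\Big).
\end{gather}
The results are
\begin{align}
\int_pP^2b_{21}^2&=\frac{2u}3-\frac{13\zeta_3}{27},&
\int_pP^2b_{22}(b_{11}-b_0)&=\frac{4u}3-\frac{59\zeta_3}{27}+\frac{4\pi^3}{81\sqrt3},\nonumber\\
\int_pP^3b_{11}b_{21}&=\frac{\ell+2-2u}6,&
\int_pP^4b_{11}^2&=\frac{\ell^2}6+\frac{4(1-u)\ell}9+\frac{u-1}9,\\
j_1\equiv\int_pP\,b_{21}^2&=\frac{13\zeta_3}9,&
j_2\equiv\int_pb_{11}\big(P^2b_{21}-Pb_{22}\big)&=\frac{37\zeta_3}9-4u .\nonumber
\end{align}

The equal-mass tetrahedron with one squared line equals $\zeta_3$, by $\partial H/\partial\ln Q^2=6\zeta_3$ and symmetry. The triangle rule, Eq.~(2.20) of Ref.~\cite{MR}, can be applied to it for three positions of the squared line. With $d_s$ the tetrahedron with one cubed line, this gives
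\begin{equation}
2d_s+d_a=2\zeta_3-j_1,\qquad 2d_s+3d_a=\zeta_3-j_2,\qquad d_o+3d_a=j_1-\zeta_3 .
\end{equation}
Hence $d_a=2u-\frac{11}6\zeta_3$ and $d_o+2d_a=\frac{41}{18}\zeta_3-2u$. Inserting everything into Eqs.~\eqref{miss} and~\eqref{F} yields
\begin{equation}\label{J2}
\boxed{\;\begin{aligned}
\Delta M_h^2&=\frac{16\,h_t^6c_\beta^2m_t^2}{(16\pi^2)^3}\,\frac{(\im A_t\mu)^2}{M^4}\,\mathcal{F},\\
\mathcal{F}&=N^2\Big(3u-\frac{61}{18}\zeta_3+\frac{4\pi^3}{81\sqrt3}\Big)+N\Big(\frac34\ell^2+(3-2u)\ell+\frac32-\frac52u+\frac{14}9\zeta_3\Big).
\end{aligned}\;}
\end{equation}
This holds for any $|X|$ and $|\mu|$ of order $M$. For $N=3$ and $Q=M$ one has $\mathcal{F}\approx4.256$. This particular term is therefore positive and small: for $M_h=125$~GeV and $m_t=150$~GeV it shifts $M_h$ by about $1.6~\text{MeV}\times h_t^6c_\beta^2(\im A_t\mu)^2/M^4$.

Two further checks are available. First, Eq.~\eqref{W2} contains
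\begin{equation}\label{two}
Nh_t^2z_H^*c_\beta m\,\xi|\xi|^2\int_p\big(3P^4b_{11}+2P^3b_{21}\big)+\text{c.c.},\qquad
\int_p\big(3P^4b_{11}+2P^3b_{21}\big)=1+\frac\ell2-\frac{2u}3 .
\end{equation}
This reproduces the coefficient $4+16K+2\ell$ of $X_t^3Y_t$ found by Espinosa and Zhang~\cite{EZ}, whose constant is $K=-u/6$. Second, the one-loop running $d\xi^*/d\ln Q^2\supset3\kappa h_t^2mA_t^*$, with $A_t=s_\beta z_L+c_\beta z_H$, generates a $z_H^{*2}$ term from Eq.~\eqref{two}. Scale invariance then demands $\partial\mathcal{F}/\partial\ell=3N(1+\ell/2-2u/3)$, which Eq.~\eqref{J2} satisfies.

\section{Conclusions}

The top-Yukawa contribution to the lightest Higgs-boson mass of the complex MSSM has been extended from two to three loops. Equation~\eqref{rho}, with Eqs.~\eqref{V}--\eqref{W3} and~\eqref{soft}, gives the complete $\mathcal{O}(\alpha_t^3)$ term for general masses and phases. It includes the non-logarithmic parts, the mixing with $H$ and $A$, and the required momentum dependence, and it is infrared finite. The phase dependence acquires a second harmonic. The part that cannot be inferred from the real MSSM is given in closed form for degenerate heavy scalars in Eq.~\eqref{J2}.

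The result is expressed in $\DR$ parameters. Its conversion to on-shell inputs, the mixed $\mathcal{O}(\alpha_t^2\alpha_s)$ terms and a numerical study of the full correction are not part of this work. For the heavy Higgs bosons only the hard self-energies at zero momentum are provided.

\end{document}
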